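\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{problem}{Open Problem}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Covers and Triangulations of Cubes]{A Short Proof of the Bliss--Su Bounds for Covers and Triangulations of Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bliss and Su proved that no triangulation of a polytope, even one with extra vertices, is smaller than a minimal simplicial cover, and they bounded the covering number of the $d$-cube from below for $4\le d\le 12$. We give short elementary proofs of both results. The first is a parity count. For the second we count chains of exterior facets in place of exterior faces, which reduces the geometry to one lemma and leaves arithmetic that can be checked by hand. The bounds improve slightly in five of the nine dimensions.
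\end{abstract}

\maketitle

Let $P\subset\mathbb R^d$ be a convex $d$-polytope. By a {\em cover} of $P$ we mean a set of $d$-simplices, spanned by vertices of $P$ and allowed to overlap, whose union is $P$. (Simplices of lower dimension would be redundant.) A {\em triangulation} of $P$ is a finite set of $d$-simplices that meet face-to-face and have union $P$; its vertices may lie anywhere in $P$. Write $C(P)$ and $T(P)$ for the least sizes of a cover and of a triangulation.

Bliss and Su \cite{bliss-su} showed that $C(P)\le T(P)$, and that for $d=4,\dots,12$ a cover of the cube $I^d=[0,1]^d$ has at least
$$
16,\ 60,\ 252,\ 1143,\ 5104,\ 22616,\ 98183,\ 520865,\ 2.9276\times10^6
$$
simplices. We reprove the first statement in Theorem \ref{covers} and the second, with the same or larger numbers, in Theorem \ref{cubes}.

The original proof of $C(P)\le T(P)$ quotes a result on the degree of a piecewise linear map. Ours uses only linear algebra. The larger saving is in the bounds for cubes. There the original proof counts the exterior faces of a simplex in every dimension. This takes a theory of footprints and shadows of faces, a four-parameter recurrence, and a characterization of corner simplices by cyclic orderings, after which a linear program is solved by computer. We count the ways to descend from a simplex through one exterior facet after another. That number is bounded by multiplying the choices at each step, so we never have to ask how two faces intersect or whether two descents end at the same face. The only outside input to the two theorems is the table of maximal $0/1$ determinants, which \cite{bliss-su} also uses.

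Section 1 compares covers with triangulations. Section 2 reviews earlier work on cubes and states the bounds. Section 3 contains the lemma on exterior facets. Sections 4 and 5 estimate the number of chains from below and from above, and Section 6 combines the estimates. The last section treats the $4$-cube and dimensions beyond $12$.

\section{From Triangulations to Covers, One Vertex at a Time}

\begin{thm}[Bliss--Su]\label{covers}
Every convex polytope $P$ satisfies $C(P)\le T(P)$.
\end{thm}

As in \cite{bliss-su}, we send the vertices of a triangulation to vertices of $P$ by a Sperner labelling. That the resulting simplices cover $P$ goes back to De Loera, Peterson and Su \cite{dps}; see also Meunier \cite{meunier} for a combinatorial treatment of such labellings. McLennan and Tourky \cite{mt} proved Sperner's lemma by sliding all vertices to their labels and following the total volume. We move the vertices one at a time and follow a parity. All we need is the familiar pivot step of linear programming.

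\begin{lemma}\label{pivot}
Let $a_0,\dots,a_{d+1}\in\mathbb R^d$, with repetitions allowed, and let $x$ lie outside the affine hull of any $d$ of them. Then $x\in\conv\{a_k:k\ne i\}$ for an even number of indices $i$.
\end{lemma}

\begin{proof}
Suppose there is such an index. Then the $a_k$ affinely span $\mathbb R^d$, so the solutions $\lambda$ of $\sum\lambda_ka_k=x$, $\sum\lambda_k=1$ form a line. Along this line some coordinate increases and some decreases. By hypothesis no two coordinates vanish at the same point; in particular none vanishes identically. So the nonnegative solutions form a segment, one increasing coordinate vanishes at its first end, one decreasing coordinate vanishes at its second end, and no other coordinate vanishes on it. Thus there are exactly two indices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{covers}]
Let $K$ be a triangulation of $P$. Label each vertex $v$ of $K$ by a vertex $\ell(v)$ of the smallest face of $P$ containing $v$. Fix $x\in P$ outside the affine hull of any $d$ points taken from the vertices of $K$ and of $P$. Move the vertices of $K$ to their labels one at a time. At each stage, count the simplices $\sigma\in K$ for which $x$ is in the convex hull of the current positions of the vertices of $\sigma$. The count starts at $1$, and we claim that it stays odd.

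Suppose $v$ is about to move. For a $(d-1)$-face $\tau$ of $K$ with vertex $v$, let $H_\tau$ be the convex hull of $\ell(v)$ and the current positions of the vertices of $\tau$. For each $\sigma\in K$ with vertex $v$, apply Lemma \ref{pivot} to $\ell(v)$ and the current positions of the vertices of $\sigma$. The $d+2$ hulls in the lemma are $\sigma$ before the move, $\sigma$ after the move, and the sets $H_\tau$ with $\tau\subset\sigma$. So, modulo $2$, the count changes by the number of pairs $\tau\subset\sigma$ with $x\in H_\tau$. If $\tau$ lies in a facet of $P$, then so do the labels of its vertices; hence so does $H_\tau$, and $x\notin H_\tau$. Every other $\tau$ belongs to exactly two simplices $\sigma$. The claim follows.

After the last move, $x$ lies in the hull of the labels of some $\sigma\in K$, and by the choice of $x$ this hull is a $d$-simplex. Since such points $x$ are dense in $P$, these $d$-simplices form a cover of size at most $|K|$.
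\end{proof}

\section{Lower Bounds for Cubes}

From now on a {\em simplex of $I^d$} is a $d$-simplex spanned by vertices of $I^d$. Its {\em class} $c(\sigma)$ is $d!$ times its volume. Equivalently, $c(\sigma)=|\det M|$, where $M$ has a row $(1,v)$ for each vertex $v$ of $\sigma$. The largest class $V(d)$ is the largest determinant of a $d\times d$ matrix of zeros and ones. We use the following known values; see Hudelson, Klee and Larman \cite{hkl}.
$$
\begin{array}{|r|ccccccccccccc|}
\hline
d&0&1&2&3&4&5&6&7&8&9&10&11&12\\
\hline
V(d)&1&1&1&2&3&5&9&32&56&144&320&1458&3645\\
\hline
\end{array}
$$

Comparing volumes gives $C(I^d)\ge d!/V(d)$. Smith \cite{smith} did better with hyperbolic volume. Sallee \cite{sallee} brought in the volumes of the faces of the cube and obtained a linear program. Bliss and Su sharpened it by treating corner simplices separately, and Seacrest and Su \cite{seacrest-su} carried footprints and shadows over to products of simplices. Our argument keeps Sallee's face constraints and the separate treatment of corners.

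For simplices that do not overlap and use no extra vertices, Hughes \cite{hughes} and Hughes and Anderson \cite{ha} obtained larger numbers in dimensions $5$ through $11$, and Glazyrin \cite{glazyrin} proved the bound $(d+1)^{(d-1)/2}$ by weighting volumes. Those arguments do not apply to covers.

\begin{thm}\label{cubes}
For $4\le d\le12$, both $C(I^d)$ and $T(I^d)$ are at least the number in the last column of Table \ref{bounds}.
\end{thm}

\begin{table}[ht]
\caption{Lower bounds for covers and triangulations of $I^d$. The earlier bounds are as reported in \cite{bliss-su}.}
\label{bounds}
{\footnotesize
\begin{tabular}{|r|rrrr|}
\hline
$d$&Smith&Sallee's method&Bliss--Su&Theorem \ref{cubes}\\
\hline
4&15&16&16&16\\
5&48&60&60&60\\
6&174&250&252&252\\
7&681&1,117&1,143&1,144\\
8&2,863&4,680&5,104&5,238\\
9&12,811&21,384&22,616&22,616\\
10&60,574&95,708&98,183&100,473\\
11&300,956&516,465&520,865&522,058\\
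12&1,564,340&&$2.9276\times10^6$&2,940,189\\
\hline
\end{tabular}}
\end{table}

\section{Exterior Facets}

A facet of a simplex of $I^d$ is {\em exterior} if it lies in a facet of $I^d$. We then regard it as a simplex of that $(d-1)$-cube. A {\em corner} is the simplex spanned by a vertex of the cube, its {\em apex}, and the $d$ neighbors of that vertex. There are at most $2^d$ corners, each of class $1$. Following \cite{bliss-su}, let $\Delta(c)$ be the least $r\ge0$ with $V(r)\ge c$. Thus $\Delta(1)=0$, while $\Delta(c)\ge3$ for $c\ge2$.

\begin{lemma}\label{facets}
Let $\sigma$ be a simplex of $I^d$ of class $c$, where $d\ge2$.
\begin{enumerate}
\item[(i)] It has at most $d-\Delta(c)$ exterior facets, and each has class $c$.
\item[(ii)] If it has $d$ exterior facets, it is a corner.
\item[(iii)] If $d\ge4$ and two of its exterior facets are corners, it is a corner.
\end{enumerate}
\end{lemma}

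\begin{proof}
The facet opposite a vertex $v$ is exterior exactly when some coordinate {\em isolates} $v$, that is, takes one value at $v$ and the other value at all remaining vertices. Since $\sigma$ has at least three vertices, no coordinate isolates two of them. So if there are $e$ exterior facets, then after reflecting coordinates $M$ has $e$ columns that each contain a single $1$, and these $1$'s are in different rows. Expanding $\det M$ along one such column shows that the corresponding facet has class $c$. Expanding along all of them shows that $c\le V(d-e)$, so $\Delta(c)\le d-e$. If $e=d$, the vertices are $0$ and the unit vectors $e_1,\dots,e_d$. This proves (i) and (ii).

For (iii), we may take one of the two facets to be $\conv\{0,e_1,\dots,e_{d-1}\}$. Let $u$ be the remaining vertex, so that $u_d=1$. No coordinate isolates $0$, so the second facet omits some $e_i$. It therefore contains $0$ and at least $d-2\ge2$ neighbors of $0$. In a corner only the apex is a neighbor of two other vertices. Hence $0$ is the apex of the second facet, and $u=e_d$.
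\end{proof}

\section{Chains in a Cover}

Bliss and Su observed that the faces of the cube are covered by faces of simplices that are reached through successive exterior facets. We count these descents themselves.

\begin{defn}
For a simplex $\sigma$ of $I^d$ and $0\le j\le d-1$, let $f_j(\sigma)$ be the number of {\em chains} $\sigma=\sigma_0\supset\sigma_1\supset\dots\supset\sigma_j$ in which each term is an exterior facet of the one before.
\end{defn}

Thus $f_0(\sigma)=1$, and for $j\ge1$
\begin{equation}\label{recursion}
f_j(\sigma)=\sum_{\tau}f_{j-1}(\tau),
\end{equation}
where $\tau$ runs over the exterior facets of $\sigma$.

\begin{prop}\label{lower}
If $S$ is a cover of $I^d$ and $0\le j\le d-1$, then
$$
\sum_{\sigma\in S}c(\sigma)f_j(\sigma)\ge2^jd!.
$$
\end{prop}

\begin{proof}
For $j=0$ this compares volumes. Let $j\ge1$. A facet $G$ of the cube meets each $\sigma\in S$ in a face of $\sigma$. Faces of dimension less than $d-1$ are nowhere dense in $G$, so the exterior facets lying in $G$ cover it. By (\ref{recursion}), Lemma \ref{facets}(i) and induction on $j$, each of the $2d$ facets $G$ contributes at least $2^{j-1}(d-1)!$ to the sum.
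\end{proof}

\section{Chains in a Single Simplex}

Write $(m)_j=m(m-1)\cdots(m-j+1)$, with $(m)_0=1$, and put
$$
g_j(d)=(d-1)_j+\binom j2(d-2)_{j-2},
$$
where the second term is $0$ for $j<2$.

\begin{prop}\label{upper}
Let $\sigma$ be a simplex of $I^d$ of class $c$.
\begin{enumerate}
\item[(i)] For $0\le j\le d-1$ we have $f_j(\sigma)\le(d-\Delta(c))_j$.
\item[(ii)] If $\sigma$ is not a corner and $0\le j\le d-2$, then $f_j(\sigma)\le g_j(d)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{facets}(i) the class is constant along a chain. So there are at most $d-\Delta(c)$ choices for $\sigma_1$, then at most $d-1-\Delta(c)$ for $\sigma_2$, and so on. This is (i).

A non-corner has at most $d-1$ exterior facets by Lemma \ref{facets}(ii), which gives (ii) for $j\le1$. If $j\ge2$, then $d\ge4$, and all but possibly one of these facets are non-corners by Lemma \ref{facets}(iii). In (\ref{recursion}), apply (i) to one facet and induction to the rest:
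\begin{align*}
f_j(\sigma)&\le(d-1)_{j-1}+(d-2)\,g_{j-1}(d-1)\\
&=\Bigl[(d-1)+(d-2)(d-j)+\tbinom{j-1}2\Bigr](d-2)_{j-2}\\
&=\Bigl[(d-1)(d-j)+\tbinom j2\Bigr](d-2)_{j-2}=g_j(d).\qedhere
\end{align*}
\end{proof}

\section{Weighting the Constraints}

It remains to add up the inequalities of Proposition \ref{lower} with suitable weights. No dimension needs more than three of them.

\begin{proof}[Proof of Theorem \ref{cubes}]
Given $b_0,\dots,b_{d-2}\ge0$, set
$$
p(m)=\sum_jb_j\binom mj,\qquad
s=\sum_j\frac{2^jb_j}{j!},\qquad
q=p(d-1)+\frac12\sum_{j\ge2}b_j\binom{d-2}{j-2}.
$$
Give a simplex $\sigma$ the weight $c(\sigma)\sum_jb_jf_j(\sigma)/j!$. By Proposition \ref{lower}, a cover $S$ has total weight at least $s\cdot d!$. By Proposition \ref{upper}, the weight of $\sigma$ is at most
\begin{itemize}
\item $p(d)$, if $\sigma$ is a corner;
\item $q$, if $\sigma$ is any other simplex of class $1$;
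\item $V(r)\,p(d-r)$, if $\sigma$ has class $c\ge2$, where $r=\Delta(c)\in\{3,\dots,d\}$.
\end{itemize}
Let $N$ be the largest of $q$ and the numbers $V(r)\,p(d-r)$, $3\le r\le d$. If $p(d)\ge N>0$, the total weight of $S$ is at most $N|S|+2^d(p(d)-N)$, because $S$ has at most $2^d$ corners. With Theorem \ref{covers} this gives
\begin{equation}\label{final}
T(I^d)\ \ge\ C(I^d)\ \ge\ \frac{s\cdot d!-2^d\,(p(d)-N)}{N}.
\end{equation}
Choose $p$ as in Table \ref{weights}. Table \ref{check} lists all the numbers whose maximum is $N$. Rounding up the last column of Table \ref{weights} finishes the proof.
\end{proof}

\begin{table}[ht]
\caption{The weights and the resulting bounds.}
\label{weights}
{\footnotesize\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|r|l|rrr|r|}
\hline
$d$&$p(m)$&$s$&$p(d)$&$N$&right side of (\ref{final})\\
\hline
4&$2+m$&4&6&6&16\\
5&$1+m$&3&6&6&60\\
6&$3+3m+\binom m2$&11&36&30&251.2\\
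7&$5+11m+5\binom m2$&37&187&160&1143.9\\
8&$10m+11\binom m2$&42&388&320&5237.6\\
9&$\binom m2$&2&36&32&22616\\
10&$2m+3\binom m3$&8&380&288&$100472.8\ldots$\\
11&$14m+19\binom m3+8\binom m4$&$176/3$&5929&4480&522057.6\\
12&$2m+5\binom m2+7\binom m4$&$56/3$&3819&3040&$2940188.2\ldots$\\
\hline
\end{tabular}}
\end{table}

\begin{table}[ht]
\caption{The numbers $q$ and $V(r)\,p(d-r)$. The largest in each row is $N$.}
\label{check}
{\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{|r|r|rrrrrrrrrr|}
\hline
$d$&$q$&$r=3$&4&5&6&7&8&9&10&11&12\\
\hline
4&5&6&6&&&&&&&&\\
5&5&6&6&5&&&&&&&\\
6&28.5&30&30&30&27&&&&&&\\
7&148.5&158&159&160&144&160&&&&&\\
8&306.5&320&318&315&279&320&0&&&&\\
9&28.5&30&30&30&27&32&0&0&&&\\
10&282&238&216&200&180&288&224&288&0&&\\
11&4329.5&3472&3129&2920&2700&4480&3416&4032&4480&0&\\
12&2767&2160&1938&1820&1728&3040&2520&3024&2880&2916&0\\
\hline
\end{tabular}}
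\end{table}

For example, when $d=9$ the weight of $\sigma$ is $c(\sigma)f_2(\sigma)/2$. A cover weighs at least $2\cdot9!$, each of the $512$ corners weighs at most $36$, and every other simplex weighs at most $32$. So a cover has at least $(2\cdot9!-512\cdot4)/32=22616$ members.

\section{Conclusion}

Mara \cite{mara} triangulated $I^4$ with $16$ simplices. (Cut off the eight corners whose apexes have odd coordinate sum, and split the remaining cross-polytope into eight simplices around a diagonal.) We therefore recover the exact result of \cite{bliss-su}.

\begin{cor}
$C(I^4)=T(I^4)=16$.
\end{cor}

Counting chains loses nothing in higher dimensions either. Divided by $j!\,(d-j)!$, Proposition \ref{lower} is the Bliss--Su constraint for faces of dimension $d-j$, with $f_j/j!$ in place of the number of exterior faces. They bound that number by $\binom{d-\Delta(c)}{j}$, which is also what Proposition \ref{upper}(i) gives. For non-corners and $1\le j\le d-2$ they bound it by
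$$
\left\lfloor\frac{d-1}d\binom dj\right\rfloor=\binom dj-\left\lceil\frac Bj\right\rceil,
\qquad B=\binom{d-1}{j-1}.
$$
This equals $g_j(d)/j!$ for $j=1$, and it is at least $g_j(d)/j!$ for $2\le j\le d-2$, since
$$
\binom dj-\frac{g_j(d)}{j!}=B-\frac12\binom{d-2}{j-2}\ge\frac{B+1}2\ge\left\lceil\frac Bj\right\rceil.
$$
So Propositions \ref{lower} and \ref{upper} are at least as strong as their estimates for every $d$. The sharper count for non-corners accounts for the gains in Table \ref{bounds}.

Overlaps force our weights to be nonnegative. Glazyrin's weights \cite{glazyrin} may have either sign, and we do not know whether his bound survives when overlaps are allowed. By Theorem \ref{covers}, a positive answer would extend it to triangulations with extra vertices.

\begin{problem}
Is $C(I^d)\ge(d+1)^{(d-1)/2}$ for every $d$?
\end{problem}

\end{document}
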